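# Bernstein and Fuk–Nagaev inequalities for Markov chains under mean contraction alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker and Fan proved deviation inequalities for separately Lipschitz functionals of iterated random functions under two hypotheses: contraction in mean, and a uniform Lipschitz condition in the noise. We remove the second hypothesis from their Fuk–Nagaev and Rosenthal inequalities and assume nothing in its place. The Gaussian term has the optimal constant and contains an averaged variance, which is never larger than theirs. For additive functionals we obtain the exact variance. We also determine the exact moderate deviations of the worst separately Lipschitz functional of a stationary contracting chain.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be a Markov chain with kernels $P_k$, marginal laws $\mu_k$ and natural filtration $(\mathcal F_k)$. The state spaces are complete separable metric spaces. They may depend on $k$, and we write $d$ for all their metrics. Let $X_0$ be a constant, with $P_1(X_0,\cdot)=\mu_1$. We assume that every $P_k(x,\cdot)$ has a first moment and that, for some $\rho\in[0,1)$,
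$$
\operatorname{Lip}(P_kg)\le \rho\operatorname{Lip}(g)\quad\text{for all Lipschitz }g. \tag{C}
$$
This is contraction in the Wasserstein distance $W_1$. It holds for $X_k=F(X_{k-1},\varepsilon_k)$, with i.i.d. noise, when $\mathbb E\,d(F(x,\varepsilon),F(x',\varepsilon))\le\rho\,d(x,x')$.

A function $f$ is *separately Lipschitz* if $|f(x)-f(x')|\le\sum_k d(x_k,x_k')$. Put
$$
S=f(X_1,\dots,X_n)-\mathbb Ef(X_1,\dots,X_n),\qquad K=\frac1{1-\rho},\qquad c_k=\sum_{i=0}^{n-k}\rho^i .
$$
We measure the size of a step and of a state by
$$
H_k=\int d(X_k,z)\,P_k(X_{k-1},dz),\qquad R_k=r_k(X_k),\quad\text{where } r_k(x)=\int d(x,z)\,\mu_k(dz).
$$
Set $R_0=r_0=0$, $H^*=\max_kH_k$, $R^*=\max_kR_k$, and $U_y=\sum_k(R_k-y)_+$. We show in Section 3 that $R^*\le KH^*$. Finally, let
$$
\sigma_k^2(x)=\sup_{\operatorname{Lip}(g)\le1}\operatorname{Var}_{P_k(x,\cdot)}(g),\qquad
v=\sum_{k=1}^nc_k^2\,\mathbb E\sigma_k^2(X_{k-1})\le\sum_{k=1}^nc_k^2\,\mathbb EH_k^2 .
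$$
Such suprema of variances are lower semicontinuous in $x$, because they may be restricted to bounded $g$.

**General functionals.** Dedecker and Fan [1] assume (C) together with
$$
d(F(x,e),F(x,e'))\le C\,\delta(e,e')\quad\text{for all }x, \tag{N}
$$
where $\delta$ is a metric on the noise space. Then $H_k$ is dominated by a variable independent of the past, and classical martingale inequalities apply. This yields Bernstein, Fuk–Nagaev and Rosenthal inequalities with a variance parameter at least $v$. Rio's sharper martingale inequalities [3] also apply under (N). The Fuk–Nagaev bounds for other models in [4, 5] use the same kind of domination.

Condition (N) fails for ARCH models and for affine recursions with random coefficients. Dedecker, Doukhan and Fan [2] therefore studied (C) alone, and they note that their bounds are less precise. For fixed $\epsilon>0$, they obtain the following for $\mathbb P(S>\epsilon n)$.

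- If the $H_k$ have bounded $p$-th moments, their Marcinkiewicz–Zygmund bound gives $O(n^{-p/2})$.
- If the $H_k$ have tails of order $e^{-u^\alpha}$, they get $\exp(-cn^{\alpha/(2+\alpha)})$.
- They reach $\exp(-cn^{\alpha/(1+\alpha)})$ under an additional hypothesis on the random conditional variances.

**Additive functionals.** Joulin and Ollivier [6] treat (C) with bounded steps and a variance proxy. Merlevède, Peligrad and Rio [7] treat semi-exponential tails, with a variance proxy and unspecified constants. The recent inequalities of Zanetti [8] and Zhu [9] also use proxies.

Durmus, Moulines, Naumov, Samsonov and Sheshukova [10] obtain the asymptotic variance $\sigma^2$. For a uniformly ergodic chain with mixing time $\tau$ and an observable bounded by $1$, their deviation bound at level $e^{-t}$ is
$$
C\big(\sigma\sqrt{nt}+(n^{1/4}\tau^{3/4}+\tau)\,t\log(2t)\big).
$$
Their $L^p$ bound for $V$-geometrically ergodic chains requires $|g|\le V^{1/(2p)}$, and they expect $|g|\le V^{1/p}$ to suffice.

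## 2. Results

**Theorem 1.** *Assume (C). For every separately Lipschitz $f$ and all $t,y>0$,*
$$
\mathbb P\Big(S>\sqrt{2vt}+4K^2yt+2K\sum_k(H_k-y)_+\Big)\le e^{-t}, \tag{1}
$$
$$
\mathbb P\Big(S>\sqrt{2vt}+24Kyt+6U_y\Big)\le e^{-t}. \tag{2}
$$

In particular $\mathbb P(S>\sqrt{2vt}+4K^2yt)\le e^{-t}+\mathbb P(H^*>y)$. This is the Bernstein form of the Fuk–Nagaev inequality of [1], now without (N). The conditional variances enter only through their expectations.

**Theorem 2.** *Assume (C), and let $f(x)=\sum_kf_k(x_k)$ with $\operatorname{Lip}(f_k)\le1$. For all $t,y>0$,*
$$
\mathbb P\Big(S>\sqrt{2t\operatorname{Var}S}+3360\,Kyt+304\,U_y\Big)\le e^{-t}. \tag{3}
$$

No stationarity, reversibility, irreducibility or lower bound on the variance is needed.

In the next two statements $C$ is universal and $C_p$ depends only on $p$. We write $\|Z\|_{p,\infty}^p=\sup_{u>0}u^p\,\mathbb P(|Z|>u)$.

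**Corollary 3.** *Assume (C). Let $\Sigma^2=v$ for separately Lipschitz $f$, or $\Sigma^2=\operatorname{Var}S$ for $f$ as in Theorem 2.*

(i) *For $p\ge2$, $\ \|S_+\|_p\le\Sigma\sqrt p+CpK\|R^*\|_p$.*

(ii) *For $p>1$ and $x,z>0$,*
$$
\mathbb P(S>x+z)\le e^{-x^2/(2\Sigma^2)}+C_pK^p\|R^*\|_{p,\infty}^p\,z^{-p}.
$$

(iii) *If $\alpha>0$, $B\ge1$ and $\mathbb P(R_k>u)\le Be^{-u^\alpha}$ for all $k,u$, then for $t>0$,*
$$
\mathbb P\big(S>\Sigma\sqrt{2t}+CKt\,(t+\log(Bn))^{1/\alpha}\big)\le2e^{-t}.
$$

*All three statements also hold with $H$ in place of $R$ and $K^2$ in place of $K$.*

Thus bounded weak moments of order $p>2$ give $\mathbb P(S>\epsilon n)=O(n^{1-p})$. Tails of order $e^{-u^\alpha}$ give $O(\exp(-cn^{\alpha/(1+\alpha)}))$. Both rates are optimal under (C).

For example, take a stationary recursion $X_k=A_kX_{k-1}+B_k$ with $\mathbb E|A_k|<1$ and $\mathbb P(|X_1|>u)=O(u^{-p})$, where $p>2$. This includes the critical case $\mathbb E|A_k|^p=1$. Its empirical measure $\hat\mu_n$ satisfies, with constants depending on the chain,
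$$
\mathbb P\big(|W_1(\hat\mu_n,\mu_1)-\mathbb EW_1(\hat\mu_n,\mu_1)|>x\big)\le2e^{-cnx^2}+c'n^{1-p}x^{-p}.
$$

The next corollary confirms the expectation stated in [10]. It also removes the $n^{1/4}$ term and the logarithmic factor from the bounds there. For a signed measure $\nu$, write $\|\nu\|_V=\int V\,d|\nu|$.

**Corollary 4.** *Consider a stationary chain on a standard Borel space, with kernel $P$ and marginal law $\pi$. Instead of (C), assume that $V\ge1$, $\pi(V)<\infty$, $\varkappa,\tau\ge1$, and*
$$
\|\delta_xP^k-\delta_{x'}P^k\|_V\le\varkappa\,4^{-\lfloor k/\tau\rfloor}(V(x)+V(x'))\quad\text{for all }k,x,x'.
$$
*Let $S=\sum_{k\le n}(g(X_k)-\pi g)$, with asymptotic variance $\sigma^2$. If $p\ge2$ and $|g|\le V^{1/p}$, then*
$$
\|S\|_p\le C\sigma\sqrt{pn}+Cp^2\tau\,(\varkappa\,\pi(V)\,n)^{1/p}.
$$
*If $V\equiv1$ and $|g|\le1$, then $\mathbb P(S>\sqrt{2t\operatorname{Var}S}+C\varkappa\tau t)\le e^{-t}$ for all $t>0$.*

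Our last result extends to Markov chains the functional form of the asymptotic isoperimetric inequality of Alon, Boppana and Spencer [11] for product measures.

**Theorem 5.** *Let the chain be homogeneous and stationary, and satisfy (C). Suppose that its marginal law $\mu$ is not a point mass and that $\mathbb E\exp(aR_1^\alpha)<\infty$ for some $a,\alpha>0$. Let $v_n^*=\sup_f\operatorname{Var}S$, the supremum being over separately Lipschitz $f$. Then $v_n^*/n\to\sigma_*^2\in(0,\infty)$, and*
$$
\log\sup_f\mathbb P(S\ge x_n)\sim-\frac{x_n^2}{2n\sigma_*^2}\qquad\text{whenever }\ \sqrt n\ll x_n\ll n^{(1+\alpha)/(2+\alpha)} .
$$

**Method.** We replace conditional expectation in McDiarmid's martingale by a nonlinear expectation, an *optimized certainty equivalent* in the sense of Ben-Tal and Teboulle [12]. The resulting recursion controls the Laplace transform. It also telescopes under the original law, which is why an averaged variance appears. Backward propagation of Lipschitz bounds is used in [1], and for Laplace transforms in [6].

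## 3. Preliminaries

The first lemma is the linear argument of [1, Proposition 2.1].

**Lemma 6.** *If $g(x_{s+1},\dots,x_{s'})$ is $\ell_k$-Lipschitz in $x_k$ for each $k$, then $x\mapsto\mathbb E[g\mid X_s=x]$ is Lipschitz with constant $\sum_k\rho^{k-s}\ell_k$.*

*Proof.* By (C), integrating out the last variable adds $\rho\ell_{s'}$ to the constant of the preceding variable and leaves the others unchanged. Iterate. ∎

In particular, for $s\le k$ and Lipschitz $u$,
$$
\big|\mathbb E[u(X_k)\mid X_s=x]-\mathbb Eu(X_k)\big|\le\operatorname{Lip}(u)\,\rho^{k-s}r_s(x). \tag{4}
$$
Taking $u=d(z,\cdot)$ gives $|H_k-R_k|\le\rho R_{k-1}$. Hence $R^*\le KH^*$.

Call $Z$ *$(w,c)$-sub-gamma* if
$$
\log\mathbb Ee^{\lambda Z}\le\frac{\lambda^2w}{2(1-c\lambda)}\qquad(0<\lambda<1/c).
$$
Markov's inequality with $1/\lambda=c+\sqrt{w/(2t)}$ then gives $\mathbb P(Z>\sqrt{2wt}+ct)\le e^{-t}$; if $w=0$, take a limit. By convexity, an average of $(w,c)$-sub-gamma variables is $(w,c)$-sub-gamma.

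Fix $b>0$. Let $\Phi(u)=e^u$ for $u\le b$, and $\Phi(u)=e^b(1+u-b)$ for $u>b$. This function is convex, increasing and $e^b$-Lipschitz. For a probability measure $\nu$ and $g\in L^1(\nu)$, define
$$
\mathcal T_\nu g=\inf_{a\in\mathbb R}\big\{a-1+\nu(\Phi(g-a))\big\}.
$$

**Lemma 7.** *The following hold.*

(a) $\nu g\le\mathcal T_\nu g\le\nu g+\frac12e^b\operatorname{Var}_\nu g$.

(b) $|\mathcal T_\nu g-\mathcal T_\nu\tilde g|\le\sup|g-\tilde g|$.

(c) $\log\nu\big(\exp\{g-(g-\nu g-b)_+\}\big)\le\mathcal T_\nu g$.

*Proof.* For (a), use $1+u\le\Phi(u)\le1+u+e^bu^2/2$, and take $a=\nu g$ for the upper bound. Part (b) holds because $\mathcal T_\nu$ is monotone and commutes with adding constants.

For (c), put $\hat g=\min(g,\nu g+b)$ and $a_*=\log\nu(e^{\hat g})$. We must show $a_*\le\mathcal T_\nu g$. If $a_*\le\nu g$, use (a). Otherwise $\hat g-a_*\le b$, and the tangent to $\Phi$ at that point gives
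$$
\Phi(g-a)\ge\Phi(\hat g-a)\ge e^{\hat g-a_*}(1+a_*-a).
$$
Integrating yields $a-1+\nu(\Phi(g-a))\ge a_*$ for every $a$. ∎

## 4. Proof of Theorem 1

We may assume $v<\infty$. Fix an integer $m\ge1$ and a residue class modulo $m$. The members of this class in $\{1,\dots,n-1\}$ are the *cut points*. They divide $\{1,\dots,n\}$ into blocks $I_j=(n_{j-1},n_j]$, $1\le j\le N$. All blocks except possibly the first and last have length exactly $m$.

For $I_j=(s,s']$, let $Q_j(x,\cdot)$ be the law of $X_{I_j}$ given $X_s=x$. Define
$$
D_j(z,z')=\sum_{k\in I_j}d(z_k,z'_k)+(c_{s'}-1)\,d(z_{s'},z'_{s'}),\qquad
J_j=\int D_j(X_{I_j},z)\,Q_j(X_s,dz),
$$
$$
w=\sum_j\mathbb E\sup_{\operatorname{Lip}_{D_j}(g)\le1}\operatorname{Var}_{Q_j(X_{n_{j-1}},\cdot)}(g).
$$

If $\operatorname{Lip}_{D_j}(g)\le1$ and $k\in I_j$, Lemma 6 shows that $\mathbb E[g\mid\mathcal F_k]$ is $c_k$-Lipschitz in $x_k$. Orthogonality of martingale increments then gives $w\le v$.

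Next apply (4) to each distance in $J_j$. The coefficient of $R_s$ is $\sum_{k\in I_j}\rho^{k-s}+(c_{s'}-1)\rho^{s'-s}=c_s-1$. Hence
$$
J_j\le\sum_{k\in I_j}R_k+(K-1)\big(R_s+R_{s'}\mathbf 1_{s'<n}\big). \tag{5}
$$

**Proposition 8.** *Let $\kappa\ge1/(1-\rho^m)$ and $Y>0$. Then $S-2\sum_j(J_j-Y)_+$ is $(w,4\kappa Y)$-sub-gamma.*

*Proof.* Fix $0<\lambda<1/(4\kappa Y)$. Choose $\theta\in(1/2,1)$ with $\theta(1-\theta)=\kappa Y\lambda$, and set
$$
\Lambda=\lambda/\theta\le2\lambda,\qquad b=\Lambda Y=(1-\theta)/\kappa .
$$
Define $h_N=\lambda f$ and, for $I_j=(s,s']$,
$$
h_{j-1}(x_1,\dots,x_s)=\mathcal T_{Q_j(x_s,\cdot)}\big[h_j(x_1,\dots,x_s,\cdot)\big].
$$

*Claim.* For $j\ge1$, the function $h_j$ has Lipschitz constant $\lambda+\Lambda(c_{n_j}-1)$ in its last variable and $\lambda$ in each other variable.

This holds for $j=N$. Suppose it holds for some $j\ge2$. By Lemma 7(b), the dependence of $h_{j-1}$ through the integrand is $\lambda$-Lipschitz in each of $x_1,\dots,x_s$. It remains to control the dependence on $x_s$ through the kernel.

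Put $\delta=\rho^{s'-s}$ and $\eta=1-\rho^{n-s'}$, so that
$$
c_{s'}-1=(K-1)\eta,\qquad c_s-1=(K-1)(1-\delta+\delta\eta).
$$
Apply Lemma 6 to $\Phi(h_j-a)$ and take the infimum over $a$. The dependence through the kernel has Lipschitz constant at most
$$
e^b\big[\lambda(K-1)(1-\delta)+\delta\Lambda(c_{s'}-1)\big]=e^b\Lambda(K-1)\big[\theta(1-\delta)+\delta\eta\big].
$$
We have $1-\delta+\delta\eta\le\kappa(1-\delta)$. Indeed, $\eta=0$ for the last block, and $\delta=\rho^m$ otherwise. Since $\theta=1-\kappa b$, it follows that
$$
\theta(1-\delta)+\delta\eta\le(1-b)(1-\delta+\delta\eta).
$$
As $e^b(1-b)\le1$, the constant is at most $\Lambda(c_s-1)$. This proves the claim.

Now evaluate the $h_j$ along the chain. Given $\mathcal F_s$, the claim shows that $h_j$ is $\Lambda$-Lipschitz for $D_j$. Thus $h_j-\mathbb E[h_j\mid\mathcal F_s]\le\Lambda J_j$, and Lemma 7(c) gives
$$
\mathbb E\big[e^{h_j-\Lambda(J_j-Y)_+}\mid\mathcal F_s\big]\le e^{h_{j-1}}.
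$$
Iterating, and using $\Lambda\le2\lambda$, we obtain
$$
\log\mathbb E\exp\Big(\lambda S-2\lambda\sum_j(J_j-Y)_+\Big)\le h_0-\lambda\mathbb Ef .
$$
The right side telescopes. By Lemma 7(a),
$$
h_0-\lambda\mathbb Ef=\sum_j\mathbb E\big(h_{j-1}-\mathbb E[h_j\mid\mathcal F_{n_{j-1}}]\big)\le\tfrac12e^b\Lambda^2w .
$$
Finally, $e^{-b}\ge1-b\ge\theta$ and $\theta^3\ge\theta^4\ge(2\theta-1)^2=1-4\kappa Y\lambda$. Hence $e^b\Lambda^2\le\lambda^2/(1-4\kappa Y\lambda)$. ∎

To prove (1), take $m=1$, $\kappa=K$ and $Y=Ky$, and note that $J_k=c_kH_k\le KH_k$.

To prove (2), take $m=\lfloor K\rfloor$. Then $\rho^m\le(m/(m+1))^m\le1/2$, so we may take $\kappa=2$. With $Y=3Ky$, inequality (5) gives
$$
\sum_j(J_j-Y)_+\le U_y+2(K-1)\sum_{k\text{ a cut point}}(R_k-y)_+ .
$$
The average of the right side over the $m$ residue classes is at most $3U_y$. Therefore $S-6U_y$ is $(v,24Ky)$-sub-gamma. ∎

## 5. Proof of Theorem 2

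Assume $\operatorname{Var}S<\infty$. We first prove:
$$
\text{if }\rho\le1/8,\ \text{ then }S-48U_y\text{ is }(\operatorname{Var}S,\,168y)\text{-sub-gamma}. \tag{6}
$$
Fix $0<\lambda<1/(168y)$. Put $L=3\lambda$ and $b=4Ly<1/14$.

**Step 1: two scalar inequalities.** Let
$$
\Psi_1(u)=\tfrac{1+b}2\min(u^2,b^2),\qquad\Psi_2(u)=(-u-\tfrac34)_+ .
$$
Their Lipschitz constants are at most $\ell_1=2b$ and $\ell_2=1$. For all real $u$,
$$
\exp\big(u-|u|\mathbf 1_{|u|>b}\big)\le1+u+\Psi_1(u)+\Psi_2(u), \tag{7}
$$
$$
\Psi_1(u)+\tfrac32\Psi_2(u)\le\tfrac{1+b}2u^2 . \tag{8}
$$
Inequality (7) follows from Taylor's formula if $|u|\le b$, and is trivial if $u>b$. For $u<-b$ it follows from $e^{2u}\le\max(1+u,1/4)$, which holds on $(-\infty,0]$ by convexity and $e^{-3/2}<1/4$.

Inequality (8) is clear for $u\ge-3/4$. Otherwise use $\frac32(|u|-\frac34)\le u^2/2$ and $\Psi_1(u)\le b^2\le bu^2/2$.

**Step 2: a nonlinear Poisson equation.** Set $u_n=\lambda f_n$. Given $u_k$, define for $i=1,2$
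$$
q_{k,i}(x)=\int\Psi_i\big(u_k(z)-P_ku_k(x)\big)P_k(x,dz),
$$
$$
a_{k,i}(x)=\min\Big\{q_{k,i}(x),\ \tfrac14\ell_iL\,\big(36y-r_{k-1}(x)\big)_+\Big\}.
$$
For $k\ge2$, let $u_{k-1}=\lambda f_{k-1}+P_ku_k+a_{k,1}+a_{k,2}$.

If $\operatorname{Lip}(u_k)\le L$, then (C) gives $\operatorname{Lip}(q_{k,i})\le2\rho\ell_iL$. Hence $\operatorname{Lip}(a_{k,i})\le\ell_iL/4$, and
$$
\operatorname{Lip}(u_{k-1})\le\lambda+L/8+L/2\le L.
$$
By induction these bounds hold for all $k$.

Put
$$
\Delta_k=u_k(X_k)-P_ku_k(X_{k-1}),\quad M=\sum_{k=1}^n\Delta_k,\quad A_i=\sum_{k=1}^na_{k,i}(X_{k-1}),\quad A=A_1+A_2 .
$$
The recursion shows that $M-\lambda f-A$ is constant. Since $\mathbb EM=0$,
$$
M=\lambda S+A-\mathbb EA . \tag{9}
$$
The variable $A$ is bounded, so the martingale sum $M$ is square integrable.

**Step 3: the Laplace transform.** By (7) and successive conditioning,
$$
\mathbb E\exp\Big(M-A-\sum_ke_k\Big)\le1,\qquad
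e_k=|\Delta_k|\mathbf 1_{|\Delta_k|>b}+\sum_{i=1}^2(q_{k,i}-a_{k,i})(X_{k-1}).
$$
The triangle inequality gives $|\Delta_k|\le LH_k$ and $q_{k,i}(X_{k-1})\le2\ell_iLH_k$. Recall also that $H_k\le R_{k-1}+R_k$.

If $R_{k-1}+R_k\le4y$, then $|\Delta_k|\le b$ and
$$
q_{k,i}(X_{k-1})\le8\ell_iLy\le\tfrac14\ell_iL(36y-R_{k-1}),
$$
so $e_k=0$. Otherwise,
$$
e_k\le4LH_k\le8L\big[(R_{k-1}-y)_++(R_k-y)_+\big].
$$
Thus $\sum_ke_k\le48\lambda U_y$. By (9),
$$
\log\mathbb Ee^{\lambda(S-48U_y)}\le\mathbb EA . \tag{10}
$$

**Step 4: the bound on $\mathbb EA$.** The function $a_{j,i}$ is nonnegative and vanishes where $r_{j-1}\ge36y$. For $j\le k$, (4) therefore gives
$$
\operatorname{Cov}\big(a_{j,i}(X_{j-1}),a_{k,i}(X_{k-1})\big)\le9\ell_iLy\,\rho^{k-j}\,\mathbb Ea_{j,i}(X_{j-1}).
$$
Summing, we get $\operatorname{Var}A_i\le\frac{36}7b\ell_i\,\mathbb EA_i\le6b\ell_i\,\mathbb EA_i$.

Apply the Cauchy–Schwarz inequality to (9) with weights $1-12b$, $6b$, $6b$:
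$$
\mathbb EM^2\le\frac{\lambda^2\operatorname{Var}S}{1-12b}+2b\,\mathbb EA_1+\mathbb EA_2 .
$$
On the other hand, (8) and $a_{k,i}\le q_{k,i}$ give
$$
\mathbb EM^2=\sum_k\mathbb E\Delta_k^2\ge(1-b)(2\,\mathbb EA_1+3\,\mathbb EA_2).
$$
Combining the two yields $2(1-2b)\mathbb EA\le\lambda^2\operatorname{Var}S/(1-12b)$. Hence
$$
\mathbb EA\le\frac{\lambda^2\operatorname{Var}S}{2(1-14b)} .
$$
Since $14b=168\lambda y$, this and (10) prove (6).

**Step 5: general $\rho$.** Form blocks as in Section 4, with $m=\lceil3K\rceil\le4K$. Give each block the sum of the coordinate metrics. In every block except the final one, add $16K$ times the metric of the last coordinate.

Take a 1-Lipschitz function of one block. By Lemma 6, its conditional expectation has Lipschitz constant at most $K+16K\rho^m\le2K$ in the last coordinate of the preceding block. So the chain of blocks satisfies (C) with constant $1/8$. The function $f$ is additive over blocks, with 1-Lipschitz summands.

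Apply (6) to this chain at level $20Ky$. Its excess sum is at most
$$
U_y+16K\sum_{k\text{ a cut point}}(R_k-y)_+ ,
$$
whose average over residue classes is at most $19U_y/3$. Therefore $S-304U_y$ is $(\operatorname{Var}S,\,3360Ky)$-sub-gamma. ∎

**Remark.** This proof uses no topology. Theorem 2 holds for any jointly measurable metrics, provided "Lipschitz" is read as "measurable and Lipschitz". The same is true of the additive case of Corollary 3, proved next.

## 6. Proofs of the corollaries

### Corollary 3

For (iii), take $y=(t+\log(Bn))^{1/\alpha}$ in (2) or (3), and note that $\mathbb P(R^*>y)\le e^{-t}$.

For (i) and (ii), take $y=2\mathbb ER^*$, which we may assume positive, and write $U=U_y$. We use Garsia's argument for increasing processes [13]. By (4),
$$
\mathbb E\Big[\sum_{j\ge k}(R_j-y)_+\,\Big|\,\mathcal F_k\Big]\le\mathbb EU+KR_k .
$$
Condition at the first time the partial sums of $U$ exceed $u\ge0$. This gives
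$$
\mathbb E(U-u)_+\le\mathbb E\big[(\mathbb EU+KR^*)\mathbf 1_{U>u}\big].
$$
We have $\mathbb P(U>0)=\mathbb P(R^*>y)\le1/2$. Taking $u=0$ therefore gives $\mathbb EU\le2K\mathbb ER^*$. Consequently,
$$
\mathbb E(U-u)_+\le\mathbb E[\Theta\mathbf 1_{U>u}],\qquad\Theta=K(R^*+2\mathbb ER^*). \tag{11}
$$
Since $U\le nR^*$, the norms of $U$ below are finite whenever those of $R^*$ are.

Multiply (11) by $p(p-1)u^{p-2}$ and integrate. We get $\mathbb EU^p\le p\,\mathbb E[\Theta U^{p-1}]$, so $\|U\|_p\le3pK\|R^*\|_p$.

For any $\delta>0$, (11) also gives
$$
u\,\mathbb P(U>2u)\le\delta u\,\mathbb P(U>u)+\mathbb E(\Theta-\delta u)_+ .
$$
Multiplying by $u^{p-1}$ and taking suprema,
$$
2^{-p}\|U\|_{p,\infty}^p\le\delta\|U\|_{p,\infty}^p+\frac{\delta^{1-p}}{p-1}\|\Theta\|_{p,\infty}^p .
$$
Take $\delta=2^{-p-1}$ and use $\mathbb ER^*\le\frac p{p-1}\|R^*\|_{p,\infty}$. This yields $\|U\|_{p,\infty}\le C_pK\|R^*\|_{p,\infty}$.

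Define $\xi\ge0$ by $\Sigma\sqrt{2\xi}+3360Ky\,\xi=(S-304U)_+$. Theorems 1 and 2 give $\mathbb P(\xi>t)\le e^{-t}$, so $\|\xi\|_q\le q$ for $q\ge1$. Both (i) and (ii) now follow from
$$
S_+\le\Sigma\sqrt{2\xi}+6720K(\mathbb ER^*)\,\xi+304U .
$$
The versions with $H$ follow from $R^*\le KH^*$. ∎

### Corollary 4

For the second assertion take $p=1$ in what follows. Put $W=V^{1/p}$, $\gamma=8\varkappa^{1/p}$ and $T=p\tau$. Hölder's inequality gives
$$
\|\delta_xP^k-\delta_{x'}P^k\|_W\le\gamma e^{-k/T}d(x,x'),\qquad d(x,x'):=\mathbf 1_{x\ne x'}(W(x)+W(x')). \tag{12}
$$

Let $G(z_1,\dots,z_m)$ be measurable and $\ell_k$-Lipschitz in $z_k$. Choose a point $o$ with $W(o)\le2\inf W$. Replacing $z_1,z_2,\dots$ successively by $o$ writes $G$ as a constant plus $\sum_kG_k(z_k,\dots,z_m)$, with $|G_k|\le3\ell_kW(z_k)$. Condition $G_k$ on its first coordinate and apply (12). The expectation of $G$ over the next $m$ states is then Lipschitz in the current state, with constant $3\gamma\sum_k\ell_ke^{-k/T}$.

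Take blocks of length $m=\lceil T\log(12\gamma)\rceil$, the final one possibly shorter. Give them metrics as in Step 5, with extra weight $\beta=12\gamma T$. Since $3\gamma T+3\gamma\beta e^{-m/T}\le\beta/2$, the chain of blocks satisfies (C) with $\rho=1/2$. Its variable $R^*$ is at most
$$
C\gamma T\big(\max_kW(X_k)+\pi W\big).
$$
Theorem 2 now gives the second assertion.

For the first, note that $\|\max_kW(X_k)\|_p\le(n\pi(V))^{1/p}$. Corollary 3(i), applied to $\pm S$, gives the claim with $\|S\|_2$ in place of $\sigma\sqrt n$. By (12), the Poisson solution $\hat g=\sum_{k\ge0}(P^kg-\pi g)$ satisfies $|\hat g|\le2\gamma T(W+\pi W)$. The usual martingale decomposition then gives
$$
\big|\|S\|_2-\sigma\sqrt n\big|\le2\|\hat g\|_{L^2(\pi)}\le8\gamma T\pi(V)^{1/p},
$$
and this error is absorbed in the second term. ∎

## 7. Proof of Theorem 5

Constants in this section may depend on the chain. Write $r$ for the common function $r_k$, $k\ge1$.

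For any square-integrable $Z,Z'$, one choice of sign gives
$$
\operatorname{Var}(Z\pm Z')\ge\operatorname{Var}Z+\operatorname{Var}Z'. \tag{13}
$$
Hence $v_n^*$ is superadditive. Also $v_1^*>0$, and $v_n^*\le v=O(n)$ by the martingale argument of Section 4. By Fekete's lemma, $v_n^*/n\to\sigma_*^2=\sup_mv_m^*/m\in(0,\infty)$.

**Upper bound.** Let $g(X_2,\dots,X_{m+1})$ have Lipschitz constants $(1,\dots,1,K)$. Write $\mathbb E_x$ and $\operatorname{Var}_x$ for conditioning on $X_1=x$. Averaging the last coordinate of $g$ against $\mu$ gives a separately Lipschitz function within $KR_{m+1}$ of $g$. Thus
$$
\operatorname{Var}g\le(\sigma_*\sqrt m+K\|R_1\|_2)^2 .
$$

The martingale increments of $g$ are bounded by $KH_k$. Burkholder's inequality gives
$$
\mathbb E_x(g-\mathbb E_xg)^4\le\Gamma(x):=CK^4m\sum_{k=2}^{m+1}\mathbb E_xH_k^4,\qquad\mu(\Gamma)=O(m^2).
$$

For $B>0$, the function $\phi(u)=\min(u^2,B^2)$ is $2B$-Lipschitz, and $u^2\le\phi(u)+u^4/B^2$. Lemma 6 gives
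$$
|\mathbb E_xg-\mathbb Eg|\le Kr(x),\qquad
\mathbb E_x\phi(g-\mathbb Eg)\le\operatorname{Var}g+2BKr(x).
$$
Therefore
$$
\operatorname{Var}_xg\le\operatorname{Var}g+4BKr(x)+\Gamma(x)/B^2 .
$$
Taking $B=m^{2/3}$, we obtain
$$
\int\sup_g\operatorname{Var}_xg\ \mu(dx)\le m\sigma_*^2+O(m^{2/3}).
$$

Given $\epsilon\in(0,1)$, we can thus fix $m$ so that the block variance in Proposition 8 satisfies $w\le n(\sigma_*^2+\epsilon)$ for large $n$. The first and last blocks contribute only $O(1)$. Set
$$
t=\frac{(1-\epsilon)^2x_n^2}{2n(\sigma_*^2+\epsilon)},\qquad y=C(t+\log n)^{1/\alpha},
$$
with $C$ large enough that $\mathbb P(R^*>y)\le e^{-t}$. Apply Proposition 8 and (5) with $\kappa=K$ and $Y=(m+2K)y$:
$$
\sup_f\mathbb P\big(S>(1-\epsilon)x_n+4K(m+2K)yt\big)\le2e^{-t}.
$$
The assumed range of $x_n$ gives $t\to\infty$ and $yt=o(x_n)$. Letting $\epsilon\to0$ proves the upper bound.

**Lower bound.** We use the following case of [7, Theorem 2].

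> Let $(\xi_j)$ be centred real variables with $\sup_j\mathbb P(|\xi_j|>u)\le e^{1-u^\alpha}$ and $\tau$-mixing coefficients $\tau(i)\le e^{-ci}$. Put $s_N^2=\operatorname{Var}\sum_{j\le N}\xi_j$, and assume $\liminf s_N^2/N>0$. If $a_N\to0$ and $a_NN^{\alpha/(2+\alpha)}\to\infty$, then
> $$a_N\log\mathbb P\Big(\sum_{j\le N}\xi_j\ge s_N/\sqrt{a_N}\Big)\to-\tfrac12 .$$

Here $\tau(i)$ is the supremum of $\ell^{-1}\mathbb E\,W_1\big(\operatorname{Law}(Z\mid\xi_j,\,j\le q),\operatorname{Law}(Z)\big)$. The supremum runs over $q$, $\ell$ and $Z=F(\xi_{j_1},\dots,\xi_{j_\ell})$, with $F$ 1-Lipschitz and $q+i\le j_1<\dots<j_\ell$.

Fix $m$ and a centred separately Lipschitz function $g$ of $m$ coordinates, with $\operatorname{Var}g>0$. Let
$$
\xi_j=\pm g(X_{(j-1)m+1},\dots,X_{jm}).
$$
By (13), the signs can be chosen successively so that $s_N^2\ge N\operatorname{Var}g$ for all $N$.

Lemma 6 gives $\tau(i)\le K\rho^i\,\mathbb ER_1$. Moreover, $|\xi_j|$ is at most the sum of the $R_k$ in its block. So the quoted theorem applies after multiplying the $\xi_j$ by a small constant.

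The sum $\sum_{j\le\lfloor n/m\rfloor}\xi_j$ is separately Lipschitz, and its variance is of order $n$. Applying the theorem along each residue class of $n$ modulo $m$ gives
$$
\liminf_n\frac n{x_n^2}\log\sup_f\mathbb P(S\ge x_n)\ge-\frac m{2\operatorname{Var}g}.
$$
Optimizing over $g$ and $m$ completes the proof. ∎

## 8. Sharpness and scope

In all examples $f(x)=\sum_kx_k$ and $0<\rho<1$.

**The Gaussian term.** Let $X_k=A_kX_{k-1}+B_k$ on $\mathbb R$, with i.i.d. pairs $(A_k,B_k)$, $A_k\ge0$ and $\mathbb EA_k=\rho$. The martingale increments of $S$ are $c_k(X_k-\mathbb E[X_k\mid X_{k-1}])$. Also $\sigma_k^2(X_{k-1})=\operatorname{Var}(X_k\mid X_{k-1})$. Hence $v=\operatorname{Var}S$. By the central limit theorem in a bounded nondegenerate case, $\sqrt{2vt}$ cannot be multiplied by a constant less than $1$.

**The powers of $K$.** In the same model take $X_1=1$, $B_k=0$, and $A_k$ Bernoulli with mean $\rho$. Then $v=\operatorname{Var}S\le K^2$. The event $\{X_n=1\}$ has probability $\rho^{n-1}$, and on it
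$$
S\ge n-K,\qquad H^*\le1/K,\qquad R^*\le1 .
$$
Use $y=1/K$ in (1), and $y=1$ in (2) and (3). Take $t=n\log(1/\rho)$ and let $n\to\infty$. The coefficient of $t$ must be at least $1/\log(1/\rho)\ge K-1$. So the order $K^2$ in (1) and the order $K$ in (2) and (3) are optimal.

**The rates.** The rate $n^{1-p}$ is attained by i.i.d. Pareto variables.

For the semi-exponential rate, let $\mu$ be symmetric with $\mu(|x|>u)=e^{-u^\alpha}$. Consider the stationary chain with kernel $P(x,\cdot)=\rho\delta_x+(1-\rho)\mu$. For $1\le x\le n$, put $h=x^{1/(1+\alpha)}$ and $\ell=\lceil h^\alpha\rceil$. Require that $X_1>h$ and that the chain stay there until time $\ell$. If $\ell<n$, require also that it then resamples and that the remaining sum is nonnegative. This gives
$$
\mathbb P(S\ge x)\ge\tfrac14(1-\rho)\rho^{\ell-1}e^{-h^\alpha}\ge c\exp\big(-c'x^{\alpha/(1+\alpha)}\big).
$$
So neither the exponent in Corollary 3(iii) nor the exponent in the range of Theorem 5 can be improved.

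**Scope.** When (N) holds, some bounds of [1] remain stronger in other respects. Their linear term has order $Ky$, and exponential tails give an exponential rate. The examples above show that neither feature can be kept in our inequalities under (C) alone. We have not optimized the numerical constants in the lower-order terms.
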